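\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\eg}{eg}

\begin{document}

\title{Nearly Optimal Bounds on the Number of 4-List-Colorings of Triangle-Free Graphs on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be an $n$-vertex triangle-free graph embedded in a surface of Euler genus $g$, and let $L$ be a 4-list-assignment for $G$. Kelly and Postle proved that an $L$-coloring of a subgraph $H$ that extends to $G$ has at least $2^{\epsilon(n-\alpha(g+|V(H)|))}$ extensions, with $\epsilon=\frac18$ and $\alpha=130$. The polynomial method gives $\epsilon=\frac23$, and no value above $1$ is possible. We prove that there are at least $1.93^{\,n-17|V(H)|-130g}$ extensions, so one may take $\epsilon=0.948$. This holds even for correspondence coloring. For list-coloring with $G-V(H)$ bipartite and $g+|V(H)|\geq2$, we prove the bound $2^{\,n-3|V(H)|-2g+4}$, which is attained on every surface.
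\end{abstract}

\section{Introduction}

All graphs are finite and simple. A {\em list-assignment} $L$ for a graph $G$ gives each vertex $v$ a finite set $L(v)$ of colors, and it is a {\em $k$-list-assignment} if every list has at least $k$ colors. An {\em $L$-coloring} is a proper coloring in which each vertex takes a color from its list. A {\em correspondence assignment} $(L,M)$, introduced by Dvo\v r\'ak and Postle \cite{DP18}, also specifies for each edge $uv$ a matching $M_{uv}$ between $L(u)$ and $L(v)$. An {\em $(L,M)$-coloring} picks a color from each list so that the colors on the ends of an edge are never matched. List-coloring is the case in which equal colors are matched. We call $(L,M)$ a {\em $k$-correspondence assignment} if $L$ is a $k$-list-assignment.

Thomassen \cite{Th07a,Th07b} showed that planar graphs have exponentially many colorings from lists of size five, and from lists of size three when the girth is at least five. Postle and Thomas \cite{PT18} extended these results to surfaces and precolored subgraphs. For correspondence coloring, see Postle and Smith-Roberge \cite{PS23} and Dvo\v r\'ak and Smith-Roberge \cite{DS26}. Kelly and Postle treated triangle-free graphs with lists of size four.

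\begin{thm}\cite{KP18}\label{KP}
Let $L$ be a 4-list-assignment for an $n$-vertex triangle-free graph $G$ embedded in a surface of Euler genus $g$, and let $H\subsetneq G$. Every $L$-coloring of $H$ that extends to $G$ has at least $2^{(n-130(g+|V(H)|))/8}$ extensions.
\end{thm}

Bosek et al.\ \cite{BGGSZ22} observed that a theorem of Alon and F\"uredi \cite{AF93} improves many bounds of this kind. By this method, Dahlberg, Kaul, and Mudrock obtained the best bound we know of for triangle-free planar graphs.

\begin{thm}\cite{DKM23}\label{DKM}
An $n$-vertex triangle-free planar graph has at least $4^{(n+4)/3}$ $L$-colorings for every 4-list-assignment $L$.
\end{thm}

In the setting of Theorem \ref{KP}, the same method gives $4^{(n-3|V(H)|-2g)/3}$ extensions. Thus the best base so far is $4^{1/3}<1.588$. The base cannot exceed $2$, as one sees by precoloring the two hubs of $K_{2,n-2}$ with different colors. Our main theorem comes within four percent of this limit.

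\begin{thm}\label{main}
Let $(L,M)$ be a 4-correspondence assignment for an $n$-vertex triangle-free graph $G$ embedded in a surface of Euler genus $g$, and let $H\subseteq G$. Every $(L,M)$-coloring of $H$ that extends to $G$ has at least
$$1.93^{\,n-17|V(H)|-130g}$$
extensions.
\end{thm}

Since $\log_2 1.93>0.948$, the factor $\frac18$ in Theorem \ref{KP} may be replaced by $0.948$. Triangle-free planar graphs are 3-degenerate and hence always colorable, so we also obtain the following.

\begin{cor}\label{planar}
An $n$-vertex triangle-free planar graph has at least $1.93^n$ $(L,M)$-colorings for every 4-correspondence assignment $(L,M)$.
\end{cor}

In \cite{DKM23} it was conjectured that Corollary \ref{planar} holds for some base greater than one. That much can also be seen by counting the choices in a greedy coloring; the content of the corollary is the value of the base.

For list-coloring bipartite graphs, we obtain an exact result.

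\begin{thm}\label{bip}
Let $L$ be a 4-list-assignment for an $n$-vertex triangle-free graph $G$ embedded in a surface of Euler genus $g$. Let $H\subseteq G$, where $G-V(H)$ is bipartite and $g+|V(H)|\geq2$. Every $L$-coloring of $H$ that extends to $G$ has at least $2^{\,n-3|V(H)|-2g+4}$ extensions.
\end{thm}

Proposition \ref{tight} shows that equality occurs on every surface, for all large $|V(H)|$ and all $n\geq 3|V(H)|+2g-4$.

We deduce Theorem \ref{main} from a statement about lists of varying sizes, which requires some definitions. For $S\subseteq V(G)$, let $e(S)$ be the number of edges of $G[S]$, and let $d_S(v)$ be the number of neighbors of $v$ in $S$. We write $d(v)$ for the degree of $v$ in $G$.

\begin{define}
A graph $G$ is {\em sparse} if $e(S)\leq2|S|-4$ for all $S\subseteq V(G)$ with $|S|\geq3$. In particular, sparse graphs are triangle-free.
\end{define}

\begin{define}
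A {\em pair} $(G,f)$ consists of a graph $G$ and a function $f:V(G)\to\mathbb Z$ with $f\leq4$. An {\em $f$-assignment} is a correspondence assignment with $|L(v)|\geq f(v)$ for all $v$. The {\em potential} of $S\subseteq V(G)$ and the {\em deficiency} of the pair are
$$\rho_f(S)=\sum_{v\in S}(f(v)-2)-e(S)\qquad\text{and}\qquad \df(G,f)=\max_{S\subseteq V(G)}\bigl(-\rho_f(S)\bigr).$$
The deficiency is nonnegative, since $S$ may be empty.
\end{define}

For $A\subseteq V(G)$, define $f_A(v)=f(v)-d_A(v)$ on $G-A$. Suppose $A$ is colored from an $f$-assignment, and delete from the other lists the colors matched to those used on $A$. This leaves an $f_A$-assignment for $G-A$, whose colorings correspond to the extensions of the coloring of $A$. For $S\subseteq V(G)\setminus A$ we have
\begin{equation}\label{quot}
\rho_{f_A}(S)=\rho_f(S\cup A)-\rho_f(A).
\end{equation}
In particular, if $\rho_f(A)=-\df(G,f)$, then $(G-A,f_A)$ has deficiency zero.

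We also use the consequence of Euler's formula that a triangle-free graph $F$ of Euler genus at most $g$ with at least three vertices satisfies
\begin{equation}\label{euler}
|E(F)|\leq2|V(F)|+2g-4.
\end{equation}

Throughout the paper, $c=1.93$. Theorem \ref{main} follows from the next two results.

\begin{thm}\label{real}
Let $(G,f)$ be a pair, where $G$ is sparse and has Euler genus at most $g$. If $G$ has a coloring from a given $f$-assignment, then it has at least $c^{\,|V(G)|-8\df(G,f)-12g}$ colorings from that assignment.
\end{thm}

\begin{lemma}\label{sparsify}
Every triangle-free graph $G$ of Euler genus at most $g$ has a set $X$ of at most $6g$ vertices such that $G-X$ is sparse.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main} assuming Theorem \ref{real} and Lemma \ref{sparsify}]
Let $\psi$ be an extension to $G$ of the given coloring of $H$. Take $X$ as in Lemma \ref{sparsify}, and let $P=V(H)\cup X$. Color $P$ according to $\psi$, and let $f(v)=4-d_P(v)$ on the sparse graph $G-P$. For $S\subseteq V(G)\setminus P$, inequality \eqref{euler} gives
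$$-\rho_f(S)\leq e(S\cup P)-2|S|\leq2|P|+2g,$$
and the last bound is trivial if $|S\cup P|\leq2$. The remaining lists form an $f$-assignment for $G-P$, from which $\psi$ provides a coloring. By Theorem \ref{real}, the number of colorings is at least
$$c^{\,n-|P|-8(2|P|+2g)-12g}=c^{\,n-17|P|-28g}\geq c^{\,n-17|V(H)|-130g}.\qedhere$$
\end{proof}

In Section \ref{sec:sparse} we prove Lemma \ref{sparsify} and the case of deficiency zero, which is the heart of the paper. A minimal counterexample there has vertices that a greedy coloring can only guarantee one color. We recover this loss by counting the colorings in which two neighbors of such a vertex forbid the same color. The use of a potential function follows Kostochka and Yancey \cite{KY14}, and a related deficiency is used for counting in \cite{PS23}. In Sections \ref{sec:red} and \ref{sec:dis} we prove Theorem \ref{real} by reducible configurations and discharging, as in \cite{KP18}. In Section \ref{sec:bip} we prove Theorem \ref{bip}.

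We have not determined the optimal base for graphs that are far from bipartite. It lies between $1.93$ and $2$, and we conjecture that it is $2$.

\section{Sparse Graphs}\label{sec:sparse}

We write $\eg(G)$ for the Euler genus of $G$. We need the following form of its additivity.

\begin{thm}\cite{M87,R87}\label{additive}
If graphs $G_1$ and $G_2$ have at most two vertices in common, then $\eg(G_1\cup G_2)\geq\eg(G_1)+\eg(G_2)$.
\end{thm}

\begin{proof}[Proof of Lemma \ref{sparsify}]
For a graph $F$, let $s(F)=2|V(F)|-|E(F)|$. Call $S\subseteq V(G)$ {\em dense} if $|S|\geq3$ and $s(G[S])\leq3$. For $i=1,2,\dots$, choose an inclusion-minimal dense set $S_i$ that avoids $x_1,\dots,x_{i-1}$, and choose $x_i\in S_i$. Suppose this stops after $r$ steps. Then $G-\{x_1,\dots,x_r\}$ is sparse, so it suffices to show $r\leq6g$. We may assume $r\geq1$.

Let $F_i=G[S_i]$, which is nonplanar by \eqref{euler}. Let $U_i=F_i\cup\dots\cup F_r$, let $U_{r+1}$ be the empty graph, and let $J_i=F_i\cap U_{i+1}$. Then
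$$s(U_i)=s(U_{i+1})+s(F_i)-s(J_i).$$
Note that $x_i\notin V(J_i)$. If $|V(J_i)|\geq3$, then $s(J_i)\geq4$ by the minimality of $S_i$, so $s(U_i)\leq s(U_{i+1})-1$. If $|V(J_i)|\leq2$, then $s(U_i)\leq s(U_{i+1})+3$, and $\eg(U_i)\geq\eg(U_{i+1})+1$ by Theorem \ref{additive}. Hence the second case occurs $a\leq g$ times. By \eqref{euler},
$$4-2g\leq s(U_1)\leq3a-(r-a),$$
so $r\leq4a+2g-4\leq6g$.
\end{proof}

We now turn to the main counting result. It does not refer to an embedding.

\begin{thm}\label{zero}
If $G$ is sparse and the pair $(G,f)$ has deficiency zero, then $G$ has at least $c^{|V(G)|}$ colorings from every $f$-assignment.
\end{thm}

\begin{proof}
Choose a counterexample $(G,f)$ with $n=|V(G)|$ minimum, and subject to that with $\sum_vf(v)$ minimum. Let $(L,M)$ be an $f$-assignment with fewer than $c^n$ colorings. By deleting colors, we may assume $|L(v)|=f(v)$ for all $v$. Write $V=V(G)$ and $\rho=\rho_f$.

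\begin{claim}\label{proper}
Every nonempty $S\subsetneq V$ has $\rho(S)\geq1$, and $\rho(V)=0$.
\end{claim}
\begin{proof}
Suppose $\rho(S)=0$. Then $(G[S],f)$ and $(G-S,f_S)$ both have deficiency zero. By minimality, $G$ has at least $c^{|S|}c^{n-|S|}$ colorings, a contradiction. If also $\rho(V)\geq1$, then decreasing $f$ by one at any vertex keeps the deficiency zero, contrary to the choice of $f$.
\end{proof}

Call a vertex $v$ {\em low} if $d(v)=f(v)-1$.

\begin{claim}\label{low}
The function $f$ takes only the values $3$ and $4$. At least four vertices have $f=3$, and at least four vertices are low.
\end{claim}
\begin{proof}
If $n=1$, then $f=2$ and there are $2>c$ colorings. So $n\geq2$, and Claim \ref{proper} applied to singletons gives $f\geq3$. Let $t$ be the number of vertices with $f=3$. Since $\rho(V)=0$, we have $e(V)=2n-t\geq n$. Hence $n\geq3$, and sparseness gives $t\geq4$.

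For every $v$ we have $1\leq\rho(V\setminus\{v\})=d(v)-f(v)+2$, so $f(v)-d(v)\leq1$. Also
$$\sum_{v\in V}(f(v)-d(v))=4n-t-2e(V)=t.$$
Therefore at least $t$ vertices are low.
\end{proof}

A nonempty set $S$ is {\em stuck} in a pair $(F,f')$ if $d_S(w)\geq f'(w)$ for all $w\in S$.

\begin{claim}\label{defer}
Let $F$ be a proper induced subgraph of $G$, and let $(F,f')$ be a pair with no stuck set. Then $F$ has at least $c^{\,|V(F)|-\df(F,f')}$ colorings from every $f'$-assignment.
\end{claim}
\begin{proof}
We use induction on $k=\df(F,f')$. The case $k=0$ holds by the minimality of $n$. Let $k\geq1$, and let $D$ be an inclusion-minimal set with $\rho_{f'}(D)=-k$. Since $D$ is not stuck, some $w\in D$ has $d_D(w)<f'(w)$.

The pair $(F[D\setminus\{w\}],f')$ has no stuck set and has deficiency at most $k-1$. By induction, it has at least $c^{|D|-k}$ colorings, and each of them extends to $w$. The pair $(F-D,f'_D)$ has deficiency zero, so each coloring of $D$ extends to $F$ in at least $c^{|V(F)|-|D|}$ ways.
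\end{proof}

Fix a low vertex $v$. Its neighborhood $N(v)$ is independent, because $G$ is triangle-free.

\begin{claim}\label{base}
The graph $G-v$ has at least $3c^{n-2}$ colorings.
\end{claim}
\begin{proof}
By Claim \ref{low}, there is a vertex $x\neq v$ with $f(x)=3$. For $S\subseteq V\setminus\{v,x\}$, equation \eqref{quot} and Claim \ref{proper} give $\rho_{f_{\{x\}}}(S)=\rho(S\cup\{x\})-1\geq0$. So each of the three colors of $x$ extends to at least $c^{n-2}$ colorings of $G-v$.
\end{proof}

\begin{claim}\label{extra}
Let $A\subseteq N(v)$ with $1\leq|A|\leq2$, let $r=\rho(A)$, and let $\theta$ be a coloring of $A$.
\begin{enumerate}
\item[(a)] At least $c^{\,n-|A|-r}$ colorings of $G-v$ extend $\theta$.
\item[(b)] Suppose $|A|=2$ and $N(v)\setminus A=\{u\}$, and let $a$ be any color. At least $c^{\,n-3-r}$ colorings of $G-v$ extend $\theta$ and do not use $a$ on $u$.
\end{enumerate}
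\end{claim}
\begin{proof}
Let $F=G-v-A$. In (a), let $f'=f_A$. In (b), let $f'$ be obtained from $f_A$ by subtracting one at $u$. By \eqref{quot} and Claim \ref{proper}, every $S\subseteq V(F)$ satisfies
\begin{equation}\label{drop}
\rho_{f_A}(S)=\rho(S\cup A)-r\geq1-r.
\end{equation}
Thus $\df(F,f')$ is at most $r-1$ in (a) and at most $r$ in (b). By Claim \ref{defer}, it suffices to show that $(F,f')$ has no stuck set.

Suppose $S$ is stuck. In (b), the vertex $u$ has no neighbor in $A$, so $f'(u)\geq2$. Hence in both cases $f'\geq1$, and every vertex with $f'=1$ has two neighbors in $A$. No two such vertices are adjacent, as $G$ is triangle-free. It follows that $|S|\geq3$, and therefore
\begin{equation}\label{stuck}
\rho_{f'}(S)\leq\sum_{w\in S}(d_S(w)-2)-e(S)=e(S)-2|S|\leq-4.
\end{equation}
Since $r\leq4$, this contradicts \eqref{drop} in case (a).

In case (b), equality must hold in both \eqref{drop} and \eqref{stuck}, and $u\in S$. Thus $\rho(S\cup A)=1$, and $d_S(w)=f'(w)$ for all $w\in S$. The vertex $v$ has three neighbors, so $f(v)=4$, and all three lie in $S\cup A$. Hence $\rho(S\cup A\cup\{v\})=1+2-3=0$, and Claim \ref{proper} gives $S\cup A\cup\{v\}=V$. Now $d_S(w)=f'(w)$ says that $d(w)=f(w)$ for every $w\in S$; for $w=u$, the edge $uv$ accounts for the extra unit. So all low vertices lie in $A\cup\{v\}$, contrary to Claim \ref{low}.
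\end{proof}

For a coloring $\phi$ of $G-v$, let $m(\phi)$ be the number of its extensions to $v$. We show that $\sum_\phi m(\phi)\geq c^n$, which is the desired contradiction. Adding pairs to a matching creates no new colorings, and the colors in any one list may be renamed. We write $[\,\cdot\,]$ for the indicator of a statement.

First suppose $f(v)=4$, and let $N(v)=\{u_1,u_2,u_3\}$. After enlarging the matchings and renaming, we may assume that $L(u_i)\subseteq L(v)$ and that $M_{vu_i}$ matches equal colors. With $\phi_i=\phi(u_i)$,
$$m(\phi)=1+[\phi_1=\phi_2]+[\phi_2=\phi_3]+[\phi_1=\phi_3\neq\phi_2].$$
For $i\neq j$, let $r=\rho(\{u_i,u_j\})=f(u_i)+f(u_j)-4$. The lists of $u_i$ and $u_j$ share at least $r$ colors. Moreover $r\in\{2,3,4\}$, so $rc^{-r}\geq4c^{-4}$. By Claim \ref{extra}(a), each of the first two indicators equals one for at least $rc^{n-2-r}\geq4c^{n-6}$ colorings. By Claim \ref{extra}(b), the third equals one for at least $4c^{n-7}$ colorings. Together with Claim \ref{base}, this gives
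$$\sum_\phi m(\phi)\geq3c^{n-2}+8c^{n-6}+4c^{n-7}>c^n,$$
since $3c^5+8c+4>99.77$ and $c^7<99.75$.

Now suppose $f(v)=3$, and let $N(v)=\{u_1,u_2\}$. This time we may assume that $L(v)\subseteq L(u_i)$ and that $M_{vu_i}$ matches equal colors. Then
$$m(\phi)=1+[\phi_1=\phi_2\in L(v)]+[\phi_1\notin L(v)]+[\phi_2\notin L(v)].$$
If $f(u_1)=f(u_2)=3$, then Claim \ref{base} and Claim \ref{extra}(a) with $A=\{u_1,u_2\}$ and $r=2$ give
$$\sum_\phi m(\phi)\geq3c^{n-2}+3c^{n-4}>c^n,$$
since $3c^2+3>14.17$ and $c^4<13.88$. Otherwise we may assume $f(u_1)=4$, so $u_1$ has a color outside $L(v)$. We apply Claim \ref{extra}(a) with $A=\{u_1\}$ and $r=2$, and with $A=\{u_1,u_2\}$ and $r\leq4$. This gives
$$\sum_\phi m(\phi)\geq3c^{n-2}+c^{n-3}+3c^{n-6}>c^n,$$
since $3c^4+c^3+3>51.81$ and $c^6<51.69$.
\end{proof}

\section{Reducible Configurations}\label{sec:red}

Theorem \ref{zero} supplies all the colorings we count. Unlike in \cite{KP18}, a reducible configuration therefore needs to admit only one extension.

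\begin{define}
A nonempty set $Q\subseteq V(G)$ is a {\em reducible configuration} of a pair $(G,f)$ if, for every $f$-assignment, every coloring of $G-Q$ extends to $G$.
\end{define}

\begin{prop}\label{minimal}
Let $(G,f)$ be a counterexample to Theorem \ref{real} with $|V(G)|$ minimum. Then $\rho_f(V(G))=-\df(G,f)$, and $(G,f)$ has no reducible configuration with at most eight vertices.
\end{prop}
\begin{proof}
Let $n=|V(G)|$ and $k=\df(G,f)$, and fix an $f$-assignment for which the theorem fails. Suppose $\rho_f(D)=-k$ for some $D\subsetneq V(G)$. By minimality, $G[D]$ has at least $c^{|D|-8k-12g}$ colorings. By Theorem \ref{zero} applied to $(G-D,f_D)$, each has at least $c^{n-|D|}$ extensions to $G$, a contradiction. Hence $V(G)$ is the only set of potential $-k$.

Now let $Q$ be a reducible configuration with $|Q|\leq8$. Then $(G-Q,f)$ has deficiency at most $k-1$. By minimality, $G-Q$ has at least $c^{\,n-8-8(k-1)-12g}=c^{\,n-8k-12g}$ colorings. Each of them extends to $G$, a contradiction.
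\end{proof}

A single vertex $v$ with $d(v)<f(v)$ is clearly a reducible configuration. For our only other configuration we use a theorem of Bernshteyn, Kostochka, and Pron.

\begin{thm}\cite{BKP17}\label{degree}
Let $F$ be a connected graph with a block that is neither a complete graph nor a cycle. Then $F$ has an $(L,M)$-coloring whenever $|L(v)|\geq d_{V(F)}(v)$ for all $v\in V(F)$.
\end{thm}

\begin{lemma}\label{theta}
Let $(G,f)$ be a pair with $G$ triangle-free, and let $Q$ be the union of the vertex sets of two distinct 4-cycles with a common edge. If $d(v)\leq f(v)$ for all $v\in Q$, then $Q$ is a reducible configuration.
\end{lemma}
\begin{proof}
Once $G-Q$ is colored, each $v\in Q$ retains at least $f(v)-d(v)+d_Q(v)\geq d_Q(v)$ colors. The graph $G[Q]$ is 2-connected and is neither complete nor a cycle, so Theorem \ref{degree} applies.
\end{proof}

\section{Discharging}\label{sec:dis}

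For a pair $(G,f)$, let $t(v)=4-f(v)\geq0$ and $d^*(v)=d(v)+t(v)$. One may think of $t(v)$ as the number of precolored neighbors of $v$.

\begin{define}
A vertex $v$ is {\em major} if $d^*(v)\geq5$, and {\em needy} if $d(v)=4$ and $t(v)=0$.
\end{define}

\begin{define}
Suppose $G$ is 2-cell-embedded. The {\em length} $|F|$ of a face $F$ is the length of its boundary walk, and an {\em angle} of $F$ is an occurrence of a vertex in that walk. A face is {\em plain} if it has length four and is incident with no major vertex.
\end{define}

\begin{proof}[Proof of Theorem \ref{real}]
Let $(G,f)$ be a counterexample with $|V(G)|$ minimum. By Proposition \ref{minimal} and Lemma \ref{theta}, the following hold.
\begin{enumerate}
\item[(i)] Every vertex has $d^*(v)\geq4$.
\item[(ii)] If two distinct 4-cycles have a common edge, then one of them contains a major vertex.
\end{enumerate}
We show that every component $K$ of $G$ satisfies
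\begin{equation}\label{core}
|V(K)|\leq-8\rho_f(V(K))+12\eg(K).
\end{equation}
Summing over the components and using Theorem \ref{additive} and Proposition \ref{minimal} then gives $|V(G)|\leq8\df(G,f)+12g$. So the one coloring that $G$ is assumed to have already meets the bound, a contradiction.

Observe that
$$-8\rho_f(V(K))=\sum_{v\in V(K)}\bigl(4(d^*(v)-4)+4t(v)\bigr).$$
If $|V(K)|\leq3$, then (i) gives $t(v)\geq2$ for all $v\in V(K)$, and \eqref{core} follows. So assume $|V(K)|\geq4$, and take a 2-cell embedding of $K$ in a surface of Euler genus $\eg(K)$. Since $K$ is connected and triangle-free, every face has length at least four, and every face of length four is bounded by a 4-cycle.

Give each vertex $v$ and each face $F$ the charge
$$ch(v)=7(d^*(v)-4)+t(v),\qquad ch(F)=3(|F|-4).$$
Note that $ch(v)=3(d(v)-4)+4(d^*(v)-4)+4t(v)$. By Euler's formula, the total charge is therefore
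$$-8\rho_f(V(K))+12(\eg(K)-2).$$
We move charge by two rules and write $ch_*$ for the result.
\begin{enumerate}
\item A needy vertex with exactly $j$ angles in faces that are not plain takes $\frac1j$ from the face at each of these angles.
\item A major vertex gives $\frac76$ to each incident face of length four.
\end{enumerate}

\begin{claim}\label{angles}
In Rule 1 we always have $j\geq2$, and $j\geq3$ if the needy vertex has a major neighbor.
\end{claim}
\begin{proof}
If two consecutive angles at a needy vertex lie in plain faces, then the boundaries of these faces are distinct 4-cycles with a common edge, contrary to (ii). Hence $j\geq2$. If the vertex has a major neighbor, then the two angles at the edge to that neighbor lie in faces that are not plain. The other two angles are consecutive, so $j\geq3$.
\end{proof}

\begin{claim}\label{vertices}
Every vertex $v$ of $K$ has $ch_*(v)\geq1$.
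\end{claim}
\begin{proof}
A needy vertex starts with charge $0$ and receives $1$. A vertex that is neither needy nor major has $d^*(v)=4$ and $t(v)\geq1$, and it keeps its charge $t(v)$. If $v$ is major, then
$$ch_*(v)\geq7(d^*(v)-4)-\tfrac76d^*(v)=\tfrac{35}{6}d^*(v)-28\geq\tfrac76.\qedhere$$
\end{proof}

\begin{claim}\label{faces}
Every face $F$ has $ch_*(F)\geq0$.
\end{claim}
\begin{proof}
A plain face keeps its charge $0$. Any other face of length four receives $\frac76$ from a major vertex, and by Claim \ref{angles} it loses at most $\frac13+\frac13+\frac12=\frac76$. If $|F|\geq5$, then $ch_*(F)\geq3(|F|-4)-\frac12|F|\geq0$.
\end{proof}

By Claims \ref{vertices} and \ref{faces}, the total charge is at least $|V(K)|$. This proves \eqref{core}.
\end{proof}

\section{Bipartite Graphs}\label{sec:bip}

In this section we consider only list-coloring. It is well known that an oriented bipartite graph is $L$-colorable if every list is larger than the outdegree of its vertex; see Alon and Tarsi \cite{AT92}. We first prove a counting version of this fact. The proof is a monotone fixed-point argument of the kind used for stable matchings, for example by Fleiner \cite{F03}. We write $N^+(v)$ for the set of out-neighbors of $v$, and $d^+(v)$ for its size.

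\begin{lemma}\label{kernel}
Let $G$ be an oriented bipartite graph, and let $L$ be a list-assignment with $|L(v)|>d^+(v)$ for all $v$. Then $G$ has at least $\prod_{v}(|L(v)|-d^+(v))$ $L$-colorings.
\end{lemma}
\begin{proof}
We may assume the colors are positive integers. For $x\in\prod_uL(u)$, a vertex $v$, and an integer $a\geq0$, let
$$h_v(x,a)=|\{b\in L(v):b\leq a\}|-|\{u\in N^+(v):x_u\leq a\}|.$$
Fix integers $s_v$ with $1\leq s_v\leq|L(v)|-d^+(v)$. It suffices to find an $L$-coloring $x$ with $h_v(x,x_v)=s_v$ for all $v$, because different choices of $(s_v)$ then give different colorings.

Let $\Phi_v(x)$ be the least $a\in L(v)$ with $h_v(x,a)\geq s_v$. It exists, since the largest color in $L(v)$ qualifies. Let $a=\Phi_v(x)$, and let $a'$ be the preceding color in $L(v)$, or $a'=0$ if there is none. Then $h_v(x,a')\leq s_v-1$ and
$$s_v\leq h_v(x,a)=h_v(x,a')+1-|\{u\in N^+(v):a'<x_u\leq a\}|.$$
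Hence $h_v(x,a)=s_v$, and no out-neighbor $u$ of $v$ has $x_u=a$. So any $x$ with $x_v=\Phi_v(x)$ for all $v$ is a coloring of the required kind.

Let $(V_1,V_2)$ be a bipartition of $G$. Each $\Phi_v$ depends only on the coordinates in the part not containing $v$, and it is non-increasing in each of them. Applying the maps on $V_2$ and then those on $V_1$ therefore gives an order-preserving map from $\prod_{v\in V_1}L(v)$ to itself. Its iterates from the least element increase until they reach a fixed point. This fixed point and its image on $V_2$ form the desired $x$.
\end{proof}

We also need Hakimi's theorem on orientations.

\begin{thm}\cite{H65}\label{hakimi}
Let $b:V(G)\to\mathbb Z$. The graph $G$ has an orientation with $d^+(v)\leq b(v)$ for all $v$ if and only if $e(S)\leq\sum_{v\in S}b(v)$ for all $S\subseteq V(G)$.
\end{thm}

\begin{lemma}\label{bipdef}
Let $(G,f)$ be a pair with $G$ bipartite, and let $L$ be a list-assignment with $|L(v)|\geq f(v)$ for all $v$. If $G$ has an $L$-coloring, then it has at least $2^{\,|V(G)|-\df(G,f)}$ $L$-colorings.
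\end{lemma}
\begin{proof}
Let $k=\df(G,f)$. Choose $A\subseteq V(G)$ minimizing $\rho_f(A)+|A|$, and note that $\rho_f(A)\leq-|A|$. Color $A$ according to some $L$-coloring of $G$. Let $W=V(G)\setminus A$ and $\rho'=\rho_{f_A}$. By \eqref{quot}, every $S\subseteq W$ satisfies
$$\rho'(S)+|S|\geq0\qquad\text{and}\qquad\rho'(S)\geq-k+|A|.$$

Choose an inclusion-minimal set $T\subseteq W$ such that $\sigma(S)=\rho'(S)+|S\cap T|$ is nonnegative for all $S\subseteq W$. Such a set exists, because $W$ has this property. The function $\sigma$ is submodular and nonnegative, so the sets on which it vanishes are closed under union. By the minimality of $T$, every vertex of $T$ lies in such a set. Hence some $S\supseteq T$ has $\sigma(S)=0$, and so $|T|=-\rho'(S)\leq k-|A|$.

By Theorem \ref{hakimi}, the graph $G[W]$ has an orientation with $d^+(v)\leq f_A(v)-1$ for $v\in T$ and $d^+(v)\leq f_A(v)-2$ for $v\in W\setminus T$. By Lemma \ref{kernel}, the coloring of $A$ has at least $2^{|W|-|T|}\geq2^{|V(G)|-k}$ extensions.
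\end{proof}

\begin{proof}[Proof of Theorem \ref{bip}]
Let $P=V(H)$, and let $f(v)=4-d_P(v)$ on $G-P$. Let $S\subseteq V(G)\setminus P$. If $|S\cup P|\geq3$, then \eqref{euler} gives
$$-\rho_f(S)\leq e(S\cup P)-2|S|\leq2|P|+2g-4.$$
Otherwise $-\rho_f(S)\leq0\leq2|P|+2g-4$. Hence $\df(G-P,f)\leq2|P|+2g-4$. Now apply Lemma \ref{bipdef} to $G-P$ with the lists that remain after $P$ is colored.
\end{proof}

Finally, we show that Theorem \ref{bip} is best possible. The same examples show that the base in Theorem \ref{main} cannot exceed $2$ on any surface.

\begin{prop}\label{tight}
Let $\Sigma$ be a surface of Euler genus $g$ that has a triangulation with $h$ vertices, and let $n\geq3h+2g-4$. There exist an $n$-vertex bipartite graph $G$ embedded in $\Sigma$, a 4-list-assignment $L$, and an $L$-coloring of an $h$-vertex subgraph $H$ with exactly $2^{\,n-3h-2g+4}$ extensions to $G$.
\end{prop}
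\begin{proof}
Let $H$ consist of the vertices of the triangulation, precolored with distinct colors. In each of the $2h+2g-4$ faces, add a vertex adjacent to the three corners, whose list consists of their three colors and one more. Along one edge of the triangulation, add $n-3h-2g+4$ vertices adjacent to its two ends, whose lists consist of the colors of these ends and two more. Then delete the edges of the triangulation. The new vertices form an independent set. Those of degree three have exactly one available color, and those of degree two have exactly two.
\end{proof}

\end{document}
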